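# COULOMB BLOCKADE AND BALLISTIC PERSISTENT CURRENTS IN RINGS WITH MANY RANDOM STUBS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ring of $L$ sites is considered in which every site is coupled to its own random stub with charging energy $U$. We prove that the many-body spectrum of this structure agrees, on a scale finer than the level spacing, with that of non-interacting electrons in an explicit potential of order $1/U$. The result holds for $U\ge L^{1/2-a}$, with a numerical constant $a>0$ and energies measured in units of the hopping. It yields a sharp threshold. For $L\ll U^2$ the persistent current is the full sawtooth of a perfect ring. For $L\gg U^2$, within the range of the theorem and for generic stubs, it is a vanishing fraction of that value. For an explicit family of stubs the current at $U=0$ is exponentially small, so that the interaction enhances it by a factor exponential in $L$. No mean-field or two-level approximation is made.

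## 1. Introduction

This paper treats a ring, threaded by an Aharonov-Bohm flux, whose mobile states hybridize with a macroscopic number of localized states. The localized states belong to small stubs, one at each site. Without interactions the stubs can make the ring an insulator. We show that a charging energy restores the current of a perfect ring, and we determine how large it has to be.

The mechanism is due to Büttiker [1]. He considered a ring with one weakly coupled stub and determined its potentials self-consistently. In the limit of vanishing capacitance, and for a stub which acts as an acceptor, he recovered the current of the decoupled ring. Büttiker and Stafford [2] included charge quantization near resonance. Cedraschi and Büttiker [3], whose work is closest to ours, added off-resonant transfer to second order in the tunneling and averaged over an ensemble. These works concern a single stub, and the current they restore is lost through the topmost level alone. Refs. [1,3] suggest that the mechanism matters most when there are many localized states.

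We prove this for $L$ stubs, at finite capacitance and fixed tunneling strength. Each stub may contain both donor and acceptor levels. The difficulty is that virtual tunneling produces an operator of norm $L/U$, while the current is decided on the energy scale $1/L$. An estimate in operator norm therefore requires $U\gg L^2$. At the true threshold $U\sim L^{1/2}$ even the second-order energy of the inelastic processes is of order one, which is $L$ times the level spacing.

Persistent currents in disordered normal rings were predicted in Ref. [4], and the non-interacting one-dimensional case was analyzed in Ref. [5]. Enhancement by interactions has been found in other models by renormalization-group arguments [6] and numerically [7]. Refs. [8,9] give rigorous upper bounds on the current. What is needed here is a lower bound.

Several of our tools are borrowed. The effective potential is the elastic cotunneling amplitude [10]. We use local Schrieffer-Wolff transformations [11], frequency filters as in Ref. [12], and particle-hole estimates in the spirit of Ref. [13]. The one-particle arguments use phase variables [14], bounded transfer matrices [15] and fractional moments [16]. That a random potential of strength $L^{-1/2}$ is critical for free electrons is known [17]. The new step is the reduction of the interacting problem to the free one, with error $o(1/L)$, on both sides of this scale.

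## 2. Effective Potential of a Loop with Many Stubs

Consider spinless electrons on sites $x\in\mathbb Z_L$. We set $\hbar$, the lattice constant and the hopping equal to one, and write $\varphi=2\pi\Phi/\Phi_0$. The perfect ring has the one-particle Hamiltonian
$$(h_\varphi u)_x=-e^{i\varphi/L}u_{x+1}-e^{-i\varphi/L}u_{x-1}.$$
For a one-particle matrix $A$ we put $\hat A=\sum A(x,y)c_x^\dagger c_y$.

Stub $j$ has a number-conserving Hamiltonian $K_j$, which may contain interactions. Let $q_j$ be its electron number minus the integer at which it is neutral. Let $d_j$ annihilate an electron in its normalized contact orbital. With $U=e^2/2C_s$ the charging energy of a stub of capacitance $C_s$, the Hamiltonian is
$$H(\varphi)=\hat h_\varphi+\sum_j(K_j+Uq_j^2)+T,\qquad T=\sum_jt_j(c_j^\dagger d_j+d_j^\dagger c_j).\tag{1}$$
The structure is closed, so that $\sum c_x^\dagger c_x+\sum q_j=N$. We assume $\nu_0\le N/L\le1-\nu_0$ for a fixed $\nu_0>0$. The stubs have the following properties:

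(a) They are independent and identically distributed, with a law that does not depend on $L$ or $U$.

(b) Each has at most $B$ orbitals, $\|K_j\|\le B$ and $|t_j|\le B$. The quantities $K_j,d_j,t_j$ are real in the occupation basis.

(c) In the sector $q_j=0$, $K_j$ has a unique ground state $g_j$ with a gap of at least $\Delta\in(0,1]$.

Constants $C,c,L_0$ depend only on $B,\Delta,\nu_0$. In Sec. 6 they may also depend on the law of the stubs and on the limiting filling.

Let $E_0(\varphi)\le E_1(\varphi)\le\dots$ be the eigenvalues of $H(\varphi)$. The persistent current is $I=-e\,dE_0/d\varphi$, with either one-sided derivative at a level crossing. Define
$$v_j=\frac{t_j^2(2\rho_j-1)}{U},\qquad\rho_j=\langle g_j|d_j^\dagger d_j|g_j\rangle .\tag{2}$$
Thus acceptor states lower the energy of the adjacent site and donor states raise it. Let $E_n^{\rm eff}(\varphi)$ be the eigenvalues, at the same total charge, of the decoupled Hamiltonian
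$$H^{\rm eff}(\varphi)=\hat h_\varphi+\hat v+\sum_j(K_j+Uq_j^2).$$
For large $U$ all stubs are neutral in its ground state. Up to a constant, $E_0^{\rm eff}$ is then the sum of the $N$ lowest eigenvalues of $h_\varphi+v$.

**Theorem 1.** *There is a numerical constant $a>0$ with the following property. Let $L\ge L_0$ and $U\ge L^{1/2-a}$. With probability at least $1-1/L$ there is a number $E_*$ such that, for all $\varphi$ and $n$,*
$$|E_n(\varphi)-E_*-E_n^{\rm eff}(\varphi)|\le L^{-a}\Big(\frac1L+E_n^{\rm eff}(\varphi)-E_0^{\rm eff}(\varphi)\Big).\tag{3}$$

For the comparison with non-interacting electrons we use *two-level stubs*. Such a stub has levels $\chi_j\pm1$ and is neutral with one electron. Its contact orbital has a fixed weight $\rho\in(0,1)$ on the lower level. The variables $\chi_j$ and $t_j^2$ are independent and uniform on $[-1,1]$ and $[\tau,2\tau]$.

**Theorem 2.** *Let $L\to\infty$ with $N/L\to\nu\in(0,1)$, and put $v_F=2\sin\pi\nu$.*

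*(i) If $L/U^2\to0$ and $N$ is odd, then in probability*
$$L\,I(\varphi)\to-ev_F\,\varphi/\pi,\tag{4}$$
*uniformly on compact subsets of $(-\pi,\pi)$. For even $N$ the same holds for $L\,I(\varphi+\pi)$.*

*(ii) Suppose that $\sigma^2={\rm Var}[t_j^2(2\rho_j-1)]>0$ and $\nu\ne1/2$. If $L/U^2\to\infty$ with $U\ge L^{1/2-a}$, then $L\sup_\varphi|I|\to0$ in probability.*

*(iii) For two-level stubs with a sufficiently large fixed $\tau$, and $U=0$, one has $\sup_\varphi|I|\le e^{-cL}$ with probability at least $1-e^{-cL}$ for large $L$.*

Sections 3 to 5 prove Theorem 1. There we take $a\le1/2000$ and $|\varphi|\le\pi$, and abbreviate
$$\lambda=L^{-1/2+a}\ge1/U,\qquad s_0=L^{-1+3a},\qquad\kappa_F=\pi N/L .$$

## 3. Density of States of the Effective Loop

Our reference is the real matrix $k=h_0+v$, with eigenvalues $\epsilon_1\le\dots\le\epsilon_L$ and real eigenvectors $\psi_n$. Choose $\mu\in[\epsilon_N,\epsilon_{N+1}]$. Since $\|v\|\le C\lambda$, we have $|\mu+2\cos\kappa_F|\le C\lambda$.

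Let $\bar v=\mathbb Ev_j$, and write $E=\bar v-2\cos\kappa$ with $\kappa$ in a fixed compact subset of $(0,\pi)$. For a real solution of $u_{x+1}+u_{x-1}=(v_x-E)u_x$ put
$$Y_x=e^{i\kappa}u_x-u_{x-1}=|Y_x|e^{i\theta_x},\qquad\xi_x=(v_x-\bar v)/\sin\kappa .$$
Then $Y_{x+1}/Y_x=e^{i\kappa}(1+\xi_x\sin\theta_x\,e^{-i\theta_x})$, so that
$$\ln\frac{Y_{x+1}}{Y_x}=i\kappa+\xi_x\sin\theta_x\,e^{-i\theta_x}-\tfrac12\xi_x^2\sin^2\theta_x\,e^{-2i\theta_x}+O(U^{-3}).\tag{5}$$
For fixed initial data the terms linear in $\xi$ are martingale increments. For $n\le L$, Azuma's maximal inequality gives
$$\mathbb P\Big(\max_{m\le n}\Big|\ln\frac{Y_{x+m}}{Y_x}-i\kappa m\Big|>\frac{Cn}{U^2}+r\Big)\le4e^{-cr^2U^2/n}.\tag{6}$$
Applied to two independent solutions, this controls the transfer matrices.

Suppose that the transfer matrices at energy $E$ across the sites $x+1,\dots,x+m$ are bounded by a constant for all $m\le n$, where $n<L-1$. Let $\omega={\rm Im}\,z>0$ and $n|z-E|\le4$. Then $G=(k-z)^{-1}$ satisfies
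$$|G(x,x)|+|G(x+1,x)|\le C/(n\omega).\tag{7}$$
Indeed, Gronwall's inequality bounds the transfer matrices at $z$. They have determinant one, so their inverses are bounded too. Hence $u=G(\cdot,x)$ obeys $\|u\|^2\ge cn(|u_x|^2+|u_{x+1}|^2)$. Combining this with $\omega\|u\|^2={\rm Im}\,u_x$ gives Eq. (7).

Use Eq. (6) with $r=1$ and $n=\lceil1/s_0\rceil$, for all $x$ and for a grid of energies with spacing $1/L$. The total probability of failure is at most $CL^2e^{-cL^a}$. Outside this event, Eq. (7) applies at $z=\mu+is$ with $n=\lceil1/s\rceil$, for every $s\in[s_0,1]$. It yields
$$\sum_{|\epsilon_n-\mu|\le s}\psi_n(x)^2\le2s\,{\rm Im}\,G(x,x)\le Cs .\tag{8}$$
The bound $Cs$ is trivial for $s>1$. From now on we assume Eq. (8).

Let $\gamma$ project on $\psi_1,\dots,\psi_N$, and let $\gamma^0=\mathbf 1(h_0<-2\cos\kappa_F)$. Smoothing both step functions over a width $s$ changes their matrix elements by at most $Cs$, by Eq. (8) and its analogue for plane waves. By Duhamel's formula, the smoothed operators differ in norm by at most $C\lambda/s$. The choice $s=L^{-1/4}$ gives
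$$|\gamma(x,y)-\gamma^0(x,y)|\le CL^{-1/5}.\tag{9}$$

## 4. Elimination of Charge Transfer and Inelastic Scattering

Put $b_n=c(\psi_n)$ for $n>N$, $b_n=c^\dagger(\psi_n)$ for $n\le N$, and $e_n=|\epsilon_n-\mu|$. Let $\tilde K_j$ be $K_j+Uq_j^2-\mu q_j$ minus its lowest eigenvalue, and let $Q_j=1-|g_j\rangle\langle g_j|$. For large $L$ we have $\tilde K_j\ge\Delta Q_j$. At fixed total charge, $H^{\rm eff}(0)$ differs by a constant from
$$H_0=\sum_ne_nb_n^\dagger b_n+\sum_j\tilde K_j\ge0 .\tag{10}$$
Let $\Psi_0$ be the real state annihilated by all $b_n$ and $Q_j$. Wick ordering of ring operators refers to this state.

We call $c_x$ and $c_x^\dagger$ *legs*. A *stub factor* is an operator $|\alpha\rangle\langle\beta|_j$, in a real joint eigenbasis of $K_j$ and $q_j$, with $(\alpha,\beta)\ne(g_j,g_j)$. Together with the identity these span all operators of the stub. A *term* $X$ is a charge-conserving product of legs and of stub factors on distinct stubs. The number of factors will always stay below a numerical bound. For a sum of terms define
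$$\Big\|\sum_Xw_XX\Big\|_{\rm loc}=\max_x\sum_{X\ni x}|w_X|(1+{\rm diam}\,X),$$
where $X\ni x$ means that $X$ has a factor at position $x$. For such sums $O(r)$ refers to this norm. Multiples of the identity are listed separately.

Two terms commute unless they share a position. Hence
$$\|[W,W']\|_{\rm loc}\le C\|W\|_{\rm loc}\|W'\|_{\rm loc}.$$
For the same reason, the operator norm of a nested commutator is at most $CL$ times the product of the local norms. Wick ordering changes local norms by a bounded factor, since $|\gamma(x,y)|\le1$.

We now perform three real unitary transformations. None of them depends on the flux.

*Charge transfer.* Let $H_c=\hat h_0+\sum(K_j+Uq_j^2)$. Consider operators $\sum_xc_x^\dagger O_x$ in which $O_x$ acts on stub $j$ and lowers $q_j$ by one. On this space the commutator with $Uq_j^2$ is diagonal, and its eigenvalues are odd multiples of $U$. The commutator with $\hat h_0+K_j$ is bounded and moves $x$ by at most one site. A Neumann series therefore solves $[H_c,A_j]=t_jc_j^\dagger d_j$. The coefficient of $c_x^\dagger$ in $A_j$ is at most $(C\lambda)^{1+|x-j|}$, and
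$$A_j=A_j^0+O(\lambda^2),\qquad A_j^0=-t_jc_j^\dagger\,[U(2q_j+1)]^{-1}d_j .$$
Put $S_1=\sum(A_j-A_j^\dagger)$, and define $S_1^0$ in the same way from $A_j^0$. Since $[H_c,S_1]=T$,
$$e^{S_1}(H_c+T)e^{-S_1}=H_c+\int_0^1s\,e^{sS_1}[S_1,T]e^{-sS_1}ds .\tag{11}$$

The leading part of the integral, $\frac12[S_1^0,T]$, is a sum of on-site operators. It conserves each $q_j$ because $c_j^2=0$. With $n_j=c_j^\dagger c_j$, the expectation of its $j$th summand in $g_j$ is
$$-\frac{t_j^2}{U}\big[(1-\rho_j)n_j+\rho_j(1-n_j)\big].$$
Consequently
$$\tfrac12[S_1^0,T]={\rm const}+\hat v+Z,\qquad Z=\sum_jZ_j=O(\lambda).\tag{12}$$
Every term of $Z_j$ is a stub factor at $j$ multiplied by $1$ or $n_j$. The next order in Eq. (11) is
$$W'=\tfrac12[S_1-S_1^0,T]+\tfrac13[S_1,[S_1,T]]=O(\lambda^2).$$

*Inelastic scattering.* The operator $Z$ cannot be removed completely, since stub excitations can resonate with electron-hole pairs. We remove its high frequencies. Fix a real even Schwartz function $f$ whose Fourier transform equals one at zero and vanishes outside $(-1,1)$. For a sum of terms $V$, put $V(t)=e^{itH_0}Ve^{-itH_0}$ and, for $0<r\le1$,
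$$V^r=\int rf(rt)V(t)\,dt,\qquad S^r[V]=-i\int rf(rt)\int_0^tV(s)\,ds\,dt .\tag{13}$$
Then $[H_0,S^r[V]]=V-V^r$. Components of $V$ which change $H_0$ by at least $r$ in modulus drop out of $V^r$. If $V$ is real and Hermitian, $S^r[V]$ is real and anti-Hermitian.

Under the time evolution a stub factor only acquires a phase. A leg spreads with the kernel $e^{itk}(x,y)$, which decays exponentially for $|x-y|>C|t|$. Thus
$$\sum_y|e^{itk}(x,y)|(1+|x-y|)\le C(1+|t|)^2.$$
It follows that the local norms of $V^r$ and $S^r[V]$ are at most $C\|V\|_{\rm loc}$ times a numerical power of $1/r$.

Conjugate with $e^{S_2}$, where $S_2=S^{\Delta/2}[Z]=O(\lambda)$. This replaces $Z$ by $Z^{\Delta/2}$ and gives the second-order term
$$W'+\tfrac12[S_2,Z+Z^{\Delta/2}]={\rm const}+W.\tag{14}$$
Here $W=O(\lambda^2)$ is Wick ordered and has no constant part.

Finally conjugate with $e^{S_3}$, where $S_3=S^\varepsilon[W]$ and $\varepsilon$ is chosen below. This replaces $W$ by $W^\varepsilon$, up to terms of third order.

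In each conjugation we use Taylor's formula through order $\lambda^4$, counting $S_3$ as second order. The integral remainders are unitary conjugates of nested commutators. There is therefore a numerical exponent $p\ge1$ such that the terms of third and fourth order are $O(\lambda^3\varepsilon^{-p})$, and the remainders have operator norm at most $CL\lambda^5\varepsilon^{-p}$.

*The flux.* The flux enters through
$$\delta H=\hat h_\varphi-\hat h_0=\sin(\varphi/L)\,J+(\cos(\varphi/L)-1)\,\hat h_0 ,$$
where $J=O(1)$ is Hermitian and purely imaginary. Let $\mathcal U=e^{S_3}e^{S_2}e^{S_1}$, and expand $\mathcal U\delta H\,\mathcal U^\dagger-\delta H$ through second order in $\lambda$. After enlarging $p$ if necessary, the result is $O(\lambda\varepsilon^{-p}/L)$, and the remainder has operator norm at most $C\lambda^3\varepsilon^{-p}$.

The part of this expansion which stems from $J$ is imaginary and Hermitian. Its expectation in the real state $\Psi_0$ is exactly zero. The part which stems from $\hat h_0$ has expectation at most $C\lambda\varepsilon^{-p}/L$. Since $1/L\le\lambda^2$, we obtain
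$$\mathcal UH(\varphi)\mathcal U^\dagger=E'+H_0+\delta H+R,\qquad R=Z^{\Delta/2}+W^\varepsilon+W_3+R'.\tag{15}$$
Here $E'$ is independent of flux, $W_3=O(\lambda^3\varepsilon^{-p})$ is Wick ordered without constant part, and $\|R'\|\le CL\lambda^5\varepsilon^{-p}$. We now fix
$$\varepsilon=L^{-1/(10p)},\qquad a=\frac1{2000p},\qquad\text{so that}\quad\varepsilon^{1/10}=L^{-20a}.\tag{16}$$

## 5. Residual Interactions near the Fermi Energy

Let $\Psi$ be a normalized state of the prescribed total charge, and put
$$\mathcal E=\langle H_0\rangle+Ls_0^2=\langle H_0\rangle+L^{-1+6a}.$$
We show that $|\langle R\rangle|$ is small compared with $\mathcal E$.

Let $V$ be a sum of non-constant Wick-ordered terms. Each leg may be restricted to a range of $e_n$, and to its creating or annihilating part, in the same way throughout the sum. We need two estimates.

**(A)** *One has*
$$|\langle V\rangle|\le C\|V\|_{\rm loc}(\ln L)^2\sqrt{L\mathcal E}.\tag{17}$$
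*Suppose that each term contains a leg restricted to $e_n\le\varepsilon$, and besides it a stub factor or two other legs. Then the right side may be multiplied by $\sqrt\varepsilon$.*

**(B)** *Suppose that each term both creates and annihilates an excitation of energy at least $r$, where $r\le\Delta$. Then*
$$|\langle V\rangle|\le C\|V\|_{\rm loc}\langle H_0\rangle/r.\tag{18}$$
*Here $|\alpha\rangle\langle\beta|_j$ creates an excitation if $\alpha\ne g_j$ and annihilates one if $\beta\ne g_j$.*

To prove (A), consider first a term with a stub factor at $j$. It is unchanged by multiplication with $Q_j$ on one side, so its expectation is at most $C\|Q_j\Psi\|$. Moreover $\sum_j\|Q_j\Psi\|\le(L\langle H_0\rangle/\Delta)^{1/2}$.

A term without stub factors has at least two legs. Divide the energies $e_n$ into the shells $[0,s_0]$ and $(s_{i-1},s_i]$, where $s_i=2^is_0$. The number $\mathcal N_i$ of excitations in shell $i$ obeys
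$$\langle\mathcal N_i\rangle\le C\mathcal E/s_i .$$
For $i\ge1$ this follows from Eq. (10). For $i=0$ it holds because, by Eq. (8), the shell contains at most $CLs_0$ modes. Let $b_{x,i}$ be the annihilating part of a leg at $x$, restricted to shell $i$. Equation (8) and the orthonormality of the $\psi_n$ give
$$\|b_{x,i}\|\le C\sqrt{s_i},\qquad\sum_x\|b_{x,i}\Psi\|\le\sqrt{L\langle\mathcal N_i\rangle}\le C\sqrt{L\mathcal E/s_i}.\tag{19}$$

Decompose two of the legs into shells $i\ge i'$. Because the term is Wick ordered, the leg in shell $i$ can be anticommuted to one end, where it annihilates in the bra or the ket. Use the second bound in Eq. (19) for this leg and the first bound for the other. Each pair of shells then contributes at most $C\|V\|_{\rm loc}\sqrt{L\mathcal E}$, and there are at most $C(\ln L)^2$ pairs. The remaining legs are estimated by their norms. For a leg restricted to $e_n\le\varepsilon$ this norm is at most $C\sqrt\varepsilon$. This proves (A).

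In (B), the expectation of a term is at most $C\|O_x\Psi\|\|O'_y\Psi\|$. Each of $O,O'$ is a projector $Q$ or an annihilator restricted to $e_n\ge r$. Bound the product by the sum of the squares and use $\sum_x\|O_x\Psi\|^2\le\langle H_0\rangle/r$. This proves (B).

The evolution $e^{-itH_0}$ preserves $\mathcal E$. Any such bound on $V$ therefore also holds for its filtered version, with only the additional factor $\int|f|$.

*First order.* Wick order $Z$ and split its legs at the energy $\Delta/4$. Terms whose stub factor both creates and annihilates satisfy (B). So do terms which contain $|\alpha\rangle\langle g_j|$ and an annihilating leg above $\Delta/4$. All other terms containing $|\alpha\rangle\langle g_j|$ raise $H_0$ by at least $\Delta-2\Delta/4$, and the filter removes them. The adjoint terms behave in the same way. Hence
$$|\langle Z^{\Delta/2}\rangle|\le C\lambda\langle H_0\rangle .\tag{20}$$

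*The one-particle part of second order.* The part of $W$ with two legs and no stub factor has the form $:\!\hat w\!:$, with $w$ real and symmetric. Let $P=\mathbf 1(|k-\mu|\le\sqrt\varepsilon)$. We claim that there is a number $\bar w$, with $|\bar w|\le C\lambda^2$, such that with high probability
$$\|P(w-\bar w)P\|\le C\lambda^2\varepsilon^{1/10}.\tag{21}$$

Consider the terms in Eq. (14) which have no stub factor. The double commutator in $W'$ has none, because it changes $\sum q_j$ by an odd number. In the other commutators, contributions from two different stubs retain both stub factors. Only commutators of two operators belonging to the same stub remain.

These depend on the other stubs only through $e^{itk}$ in Eq. (13), since $\mu$ cancels in charge-conserving terms. By Duhamel's formula, replacing $k$ by $h_0$ there causes an error $O(\lambda^3)$. By Eq. (9), replacing $\gamma$ by $\gamma^0$ in the Wick contractions causes an error $O(\lambda^2L^{-1/5})$. Thus
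$$w=\sum_jw_j+w',\qquad\|w'\|\le C\lambda^2L^{-1/5}.$$
Here $w_j$ is the translate by $j$ of a real symmetric matrix determined by stub $j$ alone, and $\sum_{x,y}|w_j(x,y)|(1+|x-y|)\le C\lambda^2$.

The matrix $\sum_j\mathbb Ew_j$ is translation invariant. Its symbol is an even function of the wave number, with Lipschitz constant $C\lambda^2$. Let $\bar w$ be its value at $\kappa_F$, and put $P_0=\mathbf 1(|h_0+2\cos\kappa_F|\le\varepsilon^{1/4})$. Then
$$\Big\|P_0\Big(\sum_j\mathbb Ew_j-\bar w\Big)P_0\Big\|\le C\lambda^2\varepsilon^{1/4},\qquad\|(1-P_0)P\|\le\frac{\|(h_0+2\cos\kappa_F)P\|}{\varepsilon^{1/4}}\le C\varepsilon^{1/4}.$$

It remains to bound the sum of $X_j=P_0\tilde w_jP_0$, where $\tilde w_j=w_j-\mathbb Ew_j$. Since $P_0(x,x)\le C\varepsilon^{1/4}$, we have $\|X_j\|\le C\lambda^2\varepsilon^{1/4}$. For $u$ in the range of $P_0$, the Cauchy-Schwarz inequality gives
$$\|X_ju\|^2\le C\lambda^2\varepsilon^{1/4}\sum_{x,y}|\tilde w_j(x,y)||u_y|^2 .$$
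Averaging and summing over $j$ gives $\|\sum\mathbb EX_j^2\|\le C\lambda^4\varepsilon^{1/4}$.

The matrix Bernstein inequality [18] states that independent centered Hermitian $L\times L$ matrices with $\|X_j\|\le M$ satisfy
$$\mathbb P\Big(\Big\|\sum X_j\Big\|\ge r\Big)\le2L\exp\Big(-\frac{r^2/2}{\|\sum\mathbb EX_j^2\|+Mr/3}\Big).$$
With $r=\lambda^2\varepsilon^{1/10}$ this proves Eq. (21), except with probability $2L\exp(-c\varepsilon^{-1/20})$.

*Second order.* Separate from $W$ the operator $\bar w(\sum n_x-N)=-\bar w\sum q_j$. It commutes with $H_0$, and its expectation is at most $C\lambda^2\langle H_0\rangle$. In the rest of $W$, call a leg soft if $e_n\le\varepsilon$, and split all legs accordingly. There are four cases.

(1) A term has no soft leg. If it only creates or only annihilates, the filter removes it. Otherwise (B) gives $C\lambda^2\langle H_0\rangle/\varepsilon$.

(2) A term has a soft leg, and it has a stub factor or at least four legs in all. Then (A) gives $C\lambda^2\sqrt\varepsilon(\ln L)^2\sqrt{L\mathcal E}$.

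(3) A term consists of a soft leg and a leg above $\sqrt\varepsilon$. Let the latter act on the state, as in Eq. (19). This gives $C\lambda^2\varepsilon^{1/4}\sqrt{L\mathcal E}$.

(4) A term consists of two legs below $\sqrt\varepsilon$, at least one of them soft. For shells $i\ge i'$ let $A$ be the corresponding block of $w-\bar w$ in the basis $\psi_n$. Letting the modes of shell $i$ act on the state bounds the contribution by $\|A\|_{\rm HS}\langle\mathcal N_i\rangle^{1/2}$. The rank of $A$ is at most $CLs_{i'}$, and its norm is bounded by Eq. (21). The sum over shells is therefore at most $C\lambda^2\varepsilon^{1/10}(\ln L)^2\sqrt{L\mathcal E}$.

*Conclusion.* Apply (A) to $W_3$ and collect the estimates:
$$|\langle R\rangle|\le C\Big(\lambda+\frac{\lambda^2}{\varepsilon}\Big)\mathcal E+C(\ln L)^2\big(\lambda^2\varepsilon^{1/10}+\lambda^3\varepsilon^{-p}\big)\sqrt{L\mathcal E}+CL\lambda^5\varepsilon^{-p}.$$
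Now use $1\le\sqrt{L\mathcal E}\le L\mathcal E$, $L\lambda^2=L^{2a}$ and Eq. (16). For large $L$ we find
$$|\langle R\rangle|\le L^{-17a}\mathcal E .\tag{22}$$

The expectation of $\delta H$ in $\Psi_0$ is at most $C/L$. By (A) and $L\mathcal E\ge L^{6a}$,
$$|\langle\delta H\rangle|\le C/L+C(\ln L)^2\sqrt{\mathcal E/L}\le\mathcal E/2 .$$
Let $H'=H_0+\delta H$, which equals $H^{\rm eff}(\varphi)$ up to a flux-independent constant. Its lowest eigenvalue $e'$ is at most $L^{-1+6a}/2$, as the trial state $\Psi_0$ shows. Therefore $\mathcal E\le2\langle H'-e'\rangle+3L^{-1+6a}$. Equation (22) becomes the operator inequality
$$\pm R\le L^{-a}(H'-e'+1/L).$$
Equation (15) and the min-max principle now give Eq. (3). The two excluded events have total probability below $1/L$ for $L\ge L_0$. This proves Theorem 1.

## 6. Ballistic and Localized Persistent Currents

Since $\|\partial_\varphi^2H\|\le2/L$, the function $E_0(\varphi)-\varphi^2/L$ is concave. This has two consequences. Uniform convergence of $L[E_0(\varphi)-E_0(0)]$ implies locally uniform convergence of its derivatives wherever the limit is smooth. Also, if the periodic function $E_0$ varies by at most $\delta/L$, then $|E_0'|\le2\sqrt\delta/L$. It thus suffices to study energies. In parts (i) and (ii), Theorem 1 permits us to replace $E_0$ by $E_0^{\rm eff}$.

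For one-particle levels $\epsilon_n(\varphi)$ with a flux-independent sum, put $\Omega(\mu,\varphi)=\sum_n\min(\epsilon_n-\mu,0)$. The identity $\int_0^\infty\ln(|x+i\omega|/\omega)\,d\omega=\pi|x|/2$ gives
$$\Omega(\mu,\varphi)-\Omega(\mu,0)=-\frac1\pi\int_0^\infty\ln\Big|\prod_n\frac{\epsilon_n(\varphi)-\mu-i\omega}{\epsilon_n(0)-\mu-i\omega}\Big|\,d\omega .\tag{23}$$

We recall three facts of Floquet theory [19]. First, $\det(h_\varphi+v-z)=D(z)-2\cos\varphi$, where $D$ is the trace of the transfer matrix around the ring. Second, the bands swept out by the levels do not overlap. Third, $(-1)^ND\ge2$ in the $N$th gap, which may be a single point.

Choose $\mu$ in this gap. For ${\rm Im}\,z>0$ write $D=\zeta+1/\zeta$ with $|\zeta|<1$. Then $D-2\cos\varphi=\zeta^{-1}(1-\zeta e^{i\varphi})(1-\zeta e^{-i\varphi})$, and Eq. (23) becomes
$$E_0^{\rm eff}(\varphi)-E_0^{\rm eff}(0)=\frac2\pi\sum_{m\ge1}\frac{\cos m\varphi-1}{m}\int_0^\infty{\rm Re}\,\zeta(\mu+i\omega)^m\,d\omega .\tag{24}$$

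Put $\Gamma=-\ln|\zeta|$. This is the flux average of $\ln|\det(h_\varphi+v-z)|$. It is positive and harmonic in the upper half plane, and it increases with ${\rm Im}\,z$. Furthermore, $z$ is an eigenvalue of $h_\varphi+v$ at a complex flux with imaginary part $\Gamma$. The anti-Hermitian part of that matrix has norm at most $2\sinh(\Gamma/L)$. Hence
$$\Gamma(\mu+i\omega)\ge L\,{\rm arsinh}(\omega/2).\tag{25}$$
This justifies dominated convergence in $L$ times Eq. (24), in the variable $y=L\omega$. It remains to find the limit of $\zeta(\mu+iy/L)$ for fixed $y>0$.

Put $\eta=L/U^2$ and $\bar\mu=\bar v-2\cos\kappa_F$. To locate $\mu$ we use the solution with $u_0=0$, $u_1=1$. By Sturm's theorem and interlacing, the number of ring levels below $E$ is $\theta_L/\pi+O(1)$ at every flux.

*Proof of (i).* Use Eq. (6) at $E=\bar\mu$, with $n=L$ and $r=\eta^{1/4}$. With probability tending to one, all transfer matrices starting at site 1 differ from those of the perfect ring by $o(1)$. By Gronwall's inequality the same is true at the energies $\bar\mu+z/L$, locally uniformly in $z$. Thus
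$$(-1)^ND(\bar\mu+z/L)\to2\cos(z/v_F).$$
The number of levels below $\bar\mu$ is $N+O(1)$. The zeros of $D$, which are the levels at $\varphi=\pi/2$, have asymptotic spacing $\pi v_F/L$ near $\bar\mu$. Hence $L(\mu-\bar\mu)$ stays bounded.

The inequality $(-1)^ND(\mu)\ge2$ now forces $\cos[L(\mu-\bar\mu)/v_F]\to1$. It follows that $(-1)^N\zeta(\mu+iy/L)\to e^{-y/v_F}$. Equation (24) yields, uniformly in $\varphi$,
$$L[E_0^{\rm eff}(\varphi)-E_0^{\rm eff}(0)]=\frac{2v_F}\pi\sum_{m\ge1}(-1)^{mN}\frac{\cos m\varphi-1}{m^2}+o(1).$$
For odd $N$ and $|\varphi|\le\pi$ the main term is $v_F\varphi^2/2\pi$. For even $N$ it is the same function shifted by $\pi$, up to a constant. This proves Eq. (4).

*Proof of (ii).* Use Eq. (6) with $n=L$ and $r=\eta$ at the two energies $\bar\mu\pm M\eta/L$. If the constant $M$ is large, the level counts at these energies lie on opposite sides of $N$, with probability $1-O(e^{-c\eta})$. Then $\mu$ lies between them. Cover this interval by a grid of $O(\eta^2)$ energies with spacing $\omega_0=1/(L\eta)$, and fix one grid energy $E$.

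The real part of Eq. (5) is
$$\tfrac12\xi_x\sin2\theta_x+\tfrac18\xi_x^2(1-2\cos2\theta_x+\cos4\theta_x)+O(U^{-3}).$$
From $\theta_{x+1}=\theta_x+\kappa+O(1/U)$ we get $(1-e^{im\kappa})\sum_xe^{im\theta_x}=O(1+L/U)$. Since $\nu\ne1/2$, the sums with $m=2,4$ are $o(L)$. Therefore
$$\ln|Y_L|=\frac{\sigma^2\eta}{8\sin^2\kappa}+o(\eta)+\mathcal M,$$
where $\mathcal M$ is a martingale with increments $O(1/U)$. By Azuma's inequality, $|u_L|+|u_{L-1}|\ge e^{c\eta}$ except with probability $O(e^{-c\eta})$.

The numbers $u_L$ and $u_{L-1}$ are the determinants of $k-E$ with one and two sites deleted. As polynomials in $E$ they have real zeros, so their moduli increase when $E$ is replaced by $z=E+i\omega_0$. By Jacobi's identity, their ratios to $\det(k-z)$ are minors of $G(z)$ on the deleted sites.

Apply Eqs. (6) and (7) with $n=\lfloor L/\eta^2\rfloor$ and $r=1$. They bound the entries of these minors by $C\eta^3$, except with probability $O(e^{-c\eta})$. Thus $|D(z)-2|\ge c\eta^{-6}e^{c\eta}$, and so $\Gamma(E+i\omega_0)\ge c\eta$.

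With probability tending to one this holds at every grid energy. Harnack's inequality then gives $\Gamma(\mu+i\omega_0)\ge c\eta$. By monotonicity, $|\zeta(\mu+iy/L)|\le e^{-c\eta}$ for all $y\ge1/\eta$. Equations (24) and (25) prove (ii).

*Proof of (iii).* At $U=0$ there are $L+N$ electrons in $3L$ one-particle levels. The $2L$ stub levels lie in $[-2,2]$, and by interlacing so does the topmost occupied level. Hence
$$E_0(\varphi)=\max_{|\mu|\le2}\,[\Omega(\mu,\varphi)+\mu(L+N)].\tag{26}$$
Eliminating the stubs replaces the product in Eq. (23) by $F_\varphi/F_0$, where
$$F_\varphi=\det\big(h_\varphi+{\rm diag}\,\Sigma_j(z)-z\big),\qquad\Sigma_j(z)=t_j^2\,\frac{z-\chi_j+1-2\rho}{(z-\chi_j)^2-1}.$$
Since $|F_\varphi-F_0|\le4$ and $\ln(1+x)\le\sqrt x$, we have
$$\big|\ln|F_\varphi/F_0|\big|\le2|F_\varphi|^{-1/2}+2|F_0|^{-1/2}.$$

Let $z=\mu+i\omega$ with $|\mu|\le2$ and $0<\omega\le2$. Averaging first over $t_j^2$ and then over $\chi_j$ gives
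$$\sup_{y\in\mathbb C}\mathbb E|\Sigma_j(z)-y|^{-1/2}\le C\tau^{-1/2},$$
with a numerical constant $C$. Choose $\tau$ so large that the right side is at most $1/2$.

The determinant $F_\varphi$ is the product of the $L$ ratios of successive leading minors. The $j$th ratio is $\Sigma_j-y_j$, where $y_j$ depends only on the stubs $1,\dots,j-1$. Averaging from the last stub backwards gives $\mathbb E|F_\varphi|^{-1/2}\le2^{-L}$. For $\omega>2$ we use $|F_\varphi|\ge\omega^L$, which holds because ${\rm Im}\,\Sigma_j\le0$.

Consequently $\mathcal F(\mu,\varphi)=|\Omega(\mu,\varphi)-\Omega(\mu,0)|$ has expectation at most $C2^{-L/2}$. On $[-2,2]\times[-\pi,\pi]$ this function is bounded by $C$ and has Lipschitz constant $CL$. Hence $(\sup\mathcal F)^3\le CL^2\iint\mathcal F$. By Markov's inequality, $\sup\mathcal F\le e^{-cL}$ except with probability $e^{-cL}$. Equation (26) transfers this bound to $E_0$, which completes the proof of Theorem 2.

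We have shown that Coulomb-blockaded stubs act on the low-lying states of a ring only through the potential of Eq. (2). For the two-level stubs, parts (i) and (iii) apply to the same samples. At any fixed $0<\varphi<\pi$, a charging energy $U\gg\sqrt L$ multiplies their current by at least $e^{cL}$ and brings it to the value of a perfect ring. For $\rho\ne1/2$ and $\nu\ne1/2$, part (ii) shows that the scale $\sqrt L$ cannot be lowered. The exponent $a$ is small and has not been optimized. The proof does not cover $U<L^{1/2-a}$, stubs with degenerate ground states, or rings with several channels.

## References

[1] M. Büttiker, Phys. Scr. T54, 104 (1994); arXiv:cond-mat/9407044.

[2] M. Büttiker and C. A. Stafford, Phys. Rev. Lett. 76, 495 (1996).

[3] P. Cedraschi and M. Büttiker, J. Phys.: Condens. Matter 10, 3985 (1998); arXiv:cond-mat/9712123.

[4] M. Büttiker, Y. Imry and R. Landauer, Phys. Lett. A 96, 365 (1983).

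[5] H.-F. Cheung, Y. Gefen, E. K. Riedel and W.-H. Shih, Phys. Rev. B 37, 6050 (1988).

[6] T. Giamarchi and B. S. Shastry, Phys. Rev. B 51, 10915 (1995).

[7] P. Schmitteckert, R. A. Jalabert, D. Weinmann and J.-L. Pichard, Phys. Rev. Lett. 81, 2308 (1998).

[8] G. Vignale, Phys. Rev. B 51, 2612 (1995).

[9] H. Watanabe, J. Stat. Phys. 177, 717 (2019).

[10] D. V. Averin and Yu. V. Nazarov, Phys. Rev. Lett. 65, 2446 (1990).

[11] J. R. Schrieffer and P. A. Wolff, Phys. Rev. 149, 491 (1966); N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, Helv. Phys. Acta 69, 752 (1996).

[12] M. B. Hastings and X.-G. Wen, Phys. Rev. B 72, 045141 (2005).

[13] C. Hainzl, M. Porta and F. Rexze, Commun. Math. Phys. 374, 485 (2020).

[14] L. Pastur and A. Figotin, *Spectra of Random and Almost-Periodic Operators* (Springer, 1992).

[15] B. Simon, Proc. Amer. Math. Soc. 124, 3361 (1996).

[16] M. Aizenman and S. Molchanov, Commun. Math. Phys. 157, 245 (1993).

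[17] E. Kritchevski, B. Valkó and B. Virág, Commun. Math. Phys. 314, 775 (2012).

[18] J. A. Tropp, Found. Comput. Math. 12, 389 (2012), Theorem 1.4.

[19] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000), Chap. 7.
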